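\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\id}{\iota}
\newcommand{\ot}{\otimes}
\newcommand{\om}{\omega}
\newcommand{\vtp}{\,\overline{\otimes}\,}
\newcommand{\nphi}{\mathfrak{n}_{\varphi}}

\begin{document}

\title[The crossed product formula for Poisson boundaries]
{A direct proof of the crossed product formula \\ for quantum group Poisson boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mu$ be a quantum probability measure on a locally compact quantum group $\G$.
Kalantar--Neufang--Ruan identified the Poisson boundary of the associated Markov map on
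$\B(L_2(\G))$ with the crossed product of the Poisson boundary of $\mu$ by $\G$.
Their proof rests on a fixed point theorem from the biduality theory of crossed products.
We give a short proof, in the same generality, which uses no theorem about crossed products.
Its main step recovers a square integrable self-adjoint element from its slices under an action,
by means of the bicommutant theorem.
\end{abstract}

\maketitle

\section{Introduction and preliminaries}

The bounded harmonic functions of a random walk on a group $G$ form a von Neumann algebra,
the Poisson boundary, on which $G$ acts by translation. The Markov operator of the walk extends from
$L_\infty(G)$ to $\B(L_2(G))$, and the extension has a noncommutative Poisson boundary of its own.
Izumi \cite{I} showed for countable discrete groups that the second boundary is the crossed product
of the first by $G$. Jaworski--Neufang \cite{JN} extended this to second countable locally compact groups,
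and Neufang--Runde \cite{NR} treated group duals under additional hypotheses.
Finally, Kalantar--Neufang--Ruan \cite[Theorem 2.4]{KNR} proved the formula
\[
\h_{\Theta(\mu)} \,\cong\, \G\ltimes_{\Gamma_\mu}\h_\mu
\]
for every locally compact quantum group $\G$ and every quantum probability measure $\mu$.
Later work has considered contractive convolution operators \cite{SS} and crossed products of dual
operator spaces (\cite{AKT}, \cite{An}, \cite{CDK}).

The difficulty is to show that every harmonic operator comes from the crossed product.
In \cite{KNR} this is deduced from Enock's description of a crossed product as a fixed point algebra
\cite[Theorem 11.6]{En}. That result belongs to the biduality theory which originates in \cite{ES}
(see \cite[Section 2]{Va} for quantum groups). In \cite{En} it is reached by constructing a relatively invariant
weight on the crossed product and a standard implementation of the dual action.

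In this paper we prove the formula directly (Theorem \ref{main}). The theory just described is replaced by
Lemma \ref{slices}: a square integrable self-adjoint element is the pointwise limit, on a total set of vectors,
of a net of its self-adjoint slices. The net may be unbounded, but such a limit still preserves commutation
relations, so the bicommutant theorem applies. We construct no weight on the boundary or on the crossed product,
no unitary implementation and no second crossed product. The Fubini products and the amplifications of
non-normal maps used in \cite{KNR} are not needed either; two applications of the Schwarz inequality take their place.
The results themselves are known, and our contribution is the proof.

Several ingredients are borrowed. The easy inclusion in Theorem \ref{main}, and the use of coassociativity for
the other one, are as in \cite{KNR}. The map (\ref{dual}) is the usual dual action, written as in
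\cite[Theorem 2.6]{Va}, and its integrability is also central in \cite{ES} and \cite{En}.
Lemma \ref{slices} is modelled on the classical Fourier series argument for discrete groups, which goes back to
Murray--von Neumann \cite{MvN}, and on the idea of Rieffel--Van Daele \cite{RvD} of proving commutation
theorems by Hilbert space approximation with self-adjoint elements.

We now fix notation and list the facts we use about quantum groups. They belong to the basic theory
in \cite{KV1} and \cite{KV2}.

Let $\G$ be a locally compact quantum group with comultiplication $\Gamma$. Put $H=L_2(\G)$,
$M=L_\infty(\G)$ and $\hat M=L_\infty(\hat\G)$. Both algebras are in standard form on $H$, and together they
generate $\B(H)$. (Conjugating $M\cap\hat M=\C1$ by the two modular conjugations gives $M'\cap\hat M'=\C1$.)
The left and right fundamental unitaries $W\in M\vtp\hat M$ and $V\in\hat M'\vtp M$ satisfy
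\[
\Gamma(x)=W^*(1\ot x)W=V(x\ot1)V^*\qquad(x\in M).
\]
By the pentagonal relation, $\tilde\Gamma(x)=V(x\ot1)V^*$ is a coassociative extension
$\tilde\Gamma:\B(H)\to\B(H)\vtp M$ of $\Gamma$. Note that
\begin{equation}\label{hat}
\tilde\Gamma(b)=b\ot1\qquad(b\in\hat M).
\end{equation}
With the comultiplication $b\mapsto W(b\ot1)W^*$, the algebra $\hat M$ is again a locally compact quantum
group, namely the opposite of $\hat\G$.

Let $(Q,\Delta)$ be any locally compact quantum group, with left Haar weight $\varphi$.
Let $\nphi=\{a\in Q:\varphi(a^*a)<\infty\}$, let $\Lambda:\nphi\to H_\varphi$ be the GNS map, and
represent $Q$ on $H_\varphi$. We write $\om_{\xi,\eta}=\langle\,\cdot\,\xi,\eta\rangle$ and $\om_\xi=\om_{\xi,\xi}$.

\begin{itemize}
\item[(a)] There is a dense set of \emph{right bounded} vectors $\xi\in H_\varphi$, that is, vectors for which
some $R_\xi\in\B(H_\varphi)$ satisfies $a\xi=R_\xi\Lambda(a)$ for all $a\in\nphi$.
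This holds for every normal faithful semifinite weight \cite[Chapter VII]{Ta}.

\item[(b)] The \emph{modular element} $d$, a positive self-adjoint operator affiliated with $Q$, satisfies
\[
\varphi\big((\id\ot\om_\eta)\Delta(b^*b)\big)=\|d^{1/2}\eta\|^2\,\varphi(b^*b)
\qquad(b\in\nphi,\ \eta\in D(d^{1/2}));
\]
see \cite[Section 7]{KV1}. For a group, this is the rule for right translates of the left Haar measure.
We use only that the left side is finite.

\item[(c)] Let $W_Q$ be the left fundamental unitary of $Q$, and put $L_\om=(\om\ot\id)(W_Q^*)$ for $\om\in Q_*$.
By the definition of $W_Q$, for $a\in\nphi$ we have $(\om\ot\id)\Delta(a)\in\nphi$ and
\[
\Lambda\big((\om\ot\id)\Delta(a)\big)=L_\om\Lambda(a).
\]
The operators $L_\om$ form a $\sigma$-strong$^*$ core for the antipode $\hat S$ of the dual of $Q$.
Moreover $\hat S(1)=1$ and $\hat S(L_\om)=(L_{\bar\om})^*$, where $\bar\om(a)=\overline{\om(a^*)}$;
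see \cite[Section 1]{KV2}.
\end{itemize}

By (c), there is a net $(\rho_i)$ in $Q_*$ such that $L_{\rho_i}$ and $(L_{\bar\rho_i})^*$ both tend to $1$
$\sigma$-strongly$^*$. Hence the functionals $\om_i=\frac12(\rho_i+\bar\rho_i)$ satisfy
\begin{equation}\label{net}
\om_i=\bar\om_i\qquad\text{and}\qquad L_{\om_i}\to1\ \text{ strongly}.
\end{equation}
No bound on this net is claimed or needed.

A \emph{left action} of $(Q,\Delta)$ on a von Neumann algebra $A$ is a normal injective unital $*$-homomorphism
$\alpha:A\to Q\vtp A$ with $(\id\ot\alpha)\alpha=(\Delta\ot\id)\alpha$.
For a left action $\alpha$ of $\G$, the \emph{crossed product} $\G\ltimes_\alpha A$ is the von Neumann subalgebra of
$\B(H)\vtp A$ generated by $\alpha(A)$ and $\hat M\ot1$.

\section{The Poisson boundary in $\B(L_2(\G))$ as a crossed product}

Fix a quantum probability measure $\mu$ on $\G$, that is, a state on the universal $C^*$-algebra $C_u(\G)$.
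Let $\Phi_\mu:M\to M$ be the adjoint of the convolution map $f\mapsto f\star\mu$ on $L_1(\G)$.
Let $\Theta(\mu)$ be its normal unital completely positive extension to $\B(H)$ from \cite[Theorem 4.5]{JNR},
which is determined by
\begin{equation}\label{cov}
\tilde\Gamma\,\Theta(\mu)=(\id\ot\Phi_\mu)\,\tilde\Gamma.
\end{equation}
For a free ultrafilter $\mathcal U$ on $\mathbb N$, the map
\[
\E(x)=w^*\text{-}\lim_{\mathcal U}\frac1n\sum_{k=1}^n\Theta(\mu)^k(x)
\]
is a unital completely positive projection onto the weak$^*$ closed space of fixed points of $\Theta(\mu)$.
The Choi--Effros product $x\circ y=\E(xy)$ makes this space a von Neumann algebra $\h_{\Theta(\mu)}$, with
the involution, matrix norms, matrix order and weak$^*$ topology inherited from $\B(H)$ \cite{CE}.
Since $\E(M)\subseteq M$, the fixed points of $\Phi_\mu$ form a von Neumann subalgebra $\h_\mu$ of
$\h_{\Theta(\mu)}$. These are the two \emph{Poisson boundaries}.

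Let $P:\h_\mu\to M$ be the inclusion map. It is normal, unital and completely positive, but in general not
multiplicative. Given a Hilbert space $K$ with an orthonormal basis, the elements of $\B(K)\vtp\h_\mu$ are the
matrices over $\h_\mu$ whose finite corners are uniformly bounded. Their norm and positivity are determined by these
corners, and the same holds with $M$ in place of $\h_\mu$. Therefore
\[
\id\ot P:\ \B(K)\vtp\h_\mu\longrightarrow\{Z\in\B(K)\vtp M:(\id\ot\Phi_\mu)(Z)=Z\}
\]
is a complete order isomorphism and a weak$^*$ homeomorphism.
By (\ref{cov}), we can thus define a normal injective unital completely positive map
\[
\pi:\h_{\Theta(\mu)}\to\B(H)\vtp\h_\mu,\qquad(\id\ot P)\pi(x)=\tilde\Gamma(x).
\]
This is the map denoted by $\tilde\Gamma_{\Theta(\mu)}$ in \cite{KNR}. Let $\Gamma_\mu$ be its restriction to $\h_\mu$.
The next proof uses the familiar fact that $x^*\circ x$ is the least harmonic majorant of $x^*x$.

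\begin{proposition}\label{hom}
The map $\pi$ is a $*$-homomorphism, $\Gamma_\mu$ is a left action of $\G$ on $\h_\mu$, and
\begin{equation}\label{coass}
(\tilde\Gamma\ot\id)\pi=(\id\ot\Gamma_\mu)\pi.
\end{equation}
\end{proposition}

\begin{proof}
Let $x\in\h_{\Theta(\mu)}$ and $z=\pi(x)$. The Schwarz inequality for $\pi$ gives $z^*z\le\pi(x^*\circ x)$.
The Schwarz inequality for $\id\ot P$ shows that $Z=(\id\ot P)(z^*z)$ dominates
$\tilde\Gamma(x)^*\tilde\Gamma(x)=\tilde\Gamma(x^*x)$. As $Z$ is fixed by $\id\ot\Phi_\mu$, we get
\[
Z\ \ge\ (\id\ot\Phi_\mu^k)\tilde\Gamma(x^*x)\ =\ \tilde\Gamma\big(\Theta(\mu)^k(x^*x)\big)\qquad(k\ge1).
\]
Averaging and passing to the limit gives $Z\ge\tilde\Gamma(x^*\circ x)$, that is, $z^*z\ge\pi(x^*\circ x)$.
So $\pi(x^*\circ x)=\pi(x)^*\pi(x)$, and $\pi$ is multiplicative by polarization.

The injective map $\id\ot\id\ot P$ turns (\ref{coass}) into the coassociativity of $\tilde\Gamma$, so
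(\ref{coass}) holds. If $x\in\h_\mu$, then $\Gamma(x)$ commutes with $M'\ot1$. So does $\Gamma_\mu(x)$, because
$\id\ot P$ is an injective $(\B(H)\ot1)$-bimodule map. Hence $\Gamma_\mu(x)\in M\vtp\h_\mu$, and the restriction
of (\ref{coass}) to $\h_\mu$ says that $\Gamma_\mu$ is an action.
\end{proof}

The following lemma is the main step in finding the range of $\pi$.

\begin{lemma}\label{slices}
Let $\delta$ be a left action of a locally compact quantum group $(Q,\Delta)$, with left Haar weight $\varphi$,
on a von Neumann algebra $A\subseteq\B(K)$. Let $x=x^*\in A$, and suppose that
\begin{equation}\label{sq}
\varphi\big((\id\ot\om_\eta)\delta(x^2)\big)<\infty
\end{equation}
for all $\eta$ in a total subset of $K$. Then $x$ belongs to the von Neumann algebra $A_0$ generated by the slices
$x_\om=(\om\ot\id)\delta(x)$, $\om\in Q_*$.
\end{lemma}

\begin{proof}
Let $\xi\in H_\varphi$ be right bounded and let $\eta$ satisfy (\ref{sq}).
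Choose an orthonormal basis $(e_j)$ of $K$ and put $a_j=(\id\ot\om_{\eta,e_j})\delta(x)\in Q$.
Then $\sum_ja_j^*a_j=(\id\ot\om_\eta)\delta(x^2)$, so $a_j\in\nphi$ and
$\zeta=\sum_j\Lambda(a_j)\ot e_j$ converges in $H_\varphi\ot K$.
Since $\delta$ is an action, $(\id\ot\om_{\eta,e_j})\delta(x_\om)=(\om\ot\id)\Delta(a_j)$. By (a) and (c),
\begin{align*}
\delta(x)(\xi\ot\eta)&=\sum_ja_j\xi\ot e_j=(R_\xi\ot1)\zeta,\\
\delta(x_\om)(\xi\ot\eta)&=\sum_j\big((\om\ot\id)\Delta(a_j)\big)\xi\ot e_j=(R_\xi L_\om\ot1)\zeta.
\end{align*}
Put $X=\delta(x)$ and $X_i=\delta(x_{\om_i})$, with $\om_i$ as in (\ref{net}).
These operators are self-adjoint, and $X_iv\to Xv$ for all $v$ in the total set $D$ of vectors $\xi\ot\eta$ as above.
For $y\in\delta(A_0)'$ and $v,w\in D$, it follows that
\[
\langle yXv,w\rangle=\lim_i\langle yX_iv,w\rangle=\lim_i\langle yv,X_iw\rangle
=\langle yv,Xw\rangle=\langle Xyv,w\rangle.
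\]
Thus $\delta(x)\in\delta(A_0)''=\delta(A_0)$, and so $x\in A_0$.
\end{proof}

\begin{proposition}\label{cancel}
Let $K$ be a Hilbert space, and let $N\subseteq\B(H\ot K)$ be a von Neumann algebra containing $\hat M\ot1$.
If $z\in\B(H\ot K)$ satisfies
\begin{equation}\label{hyp}
(\tilde\Gamma\ot\id)(z)\in\B(H)\vtp N,
\end{equation}
then $z\in N$.
\end{proposition}

\begin{proof}
Take $Q=\hat M$ and $\Delta(b)=W(b\ot1)W^*$, with left Haar weight $\varphi$ and modular element $d$. Define
\begin{equation}\label{dual}
\delta(x)=(W\ot1)\,(\tilde\Gamma\ot\id)(x)\,(W^*\ot1)\qquad(x\in\B(H\ot K)).
\end{equation}
Then $\delta(x)=1\ot x$ for $x\in M\vtp\B(K)$, and $\delta(b\ot1)=\Delta(b)\ot1$ for $b\in\hat M$ by (\ref{hat}).
These elements generate $\B(H\ot K)$, so $\delta$ is a left action of $(\hat M,\Delta)$ on $\B(H\ot K)$.

The operators satisfying (\ref{hyp}) form a $*$-algebra, which contains $\hat M\ot1$ by (\ref{hat}).
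So we may assume that $z=z^*$. For a positive contraction $b\in\nphi$, the self-adjoint operator
$x=(b\ot1)z(b\ot1)$ also satisfies (\ref{hyp}). Since $W\ot1\in\B(H)\vtp N$, we get $\delta(x)\in\B(H)\vtp N$.
Hence all the slices $x_\om$ lie in $N$.

Moreover $x^2\le\|z\|^2\,b^2\ot1$. By (b), for $\eta\in D(d^{1/2})\subseteq H$ and $\kappa\in K$,
\[
\varphi\big((\id\ot\om_{\eta\ot\kappa})\delta(x^2)\big)
\le\|z\|^2\|\kappa\|^2\,\varphi\big((\id\ot\om_\eta)\Delta(b^2)\big)<\infty.
\]
Lemma \ref{slices} now gives $(b\ot1)z(b\ot1)\in N$. As $\varphi$ is semifinite, we can let $b\to1$ strongly,
and we obtain $z\in N$.
\end{proof}

We arrive at the theorem of Kalantar--Neufang--Ruan.

\begin{theorem}\label{main}
For every locally compact quantum group $\G$ and every state $\mu$ on $C_u(\G)$, the map
$\pi=\tilde\Gamma_{\Theta(\mu)}$ is a von Neumann algebra isomorphism of $\h_{\Theta(\mu)}$ onto
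$\G\ltimes_{\Gamma_\mu}\h_\mu$.
\end{theorem}

\begin{proof}
Represent $\h_\mu$ faithfully and normally on a Hilbert space $K$, and put
$N=\G\ltimes_{\Gamma_\mu}\h_\mu\subseteq\B(H\ot K)$.
By Proposition \ref{hom}, $\pi$ is an isomorphism onto a von Neumann algebra containing $\Gamma_\mu(\h_\mu)$.
For $b\in\hat M$, (\ref{hat}) and (\ref{cov}) give $\Theta(\mu)(b)=b$ and $\pi(b)=b\ot1$.
So the range of $\pi$ contains $N$.

Conversely, if $x\in\h_{\Theta(\mu)}$, then by (\ref{coass})
\[
(\tilde\Gamma\ot\id)\pi(x)=(\id\ot\Gamma_\mu)\pi(x)\in\B(H)\vtp\Gamma_\mu(\h_\mu)\subseteq\B(H)\vtp N.
\]
Hence $\pi(x)\in N$ by Proposition \ref{cancel}.
\end{proof}

The same argument recovers, for quantum groups, the fixed point theorem quoted in \cite[Theorem 2.3]{KNR}.

\begin{corollary}\label{fixed}
For every left action $\alpha$ of $\G$ on a von Neumann algebra $A$,
\[
\G\ltimes_\alpha A=\{z\in\B(H)\vtp A:(\tilde\Gamma\ot\id)(z)=(\id\ot\alpha)(z)\}.
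\]
\end{corollary}

\begin{proof}
The right side is a von Neumann algebra containing $\alpha(A)$ and $\hat M\ot1$.
Each of its elements satisfies (\ref{hyp}) with $N=\G\ltimes_\alpha A$.
\end{proof}

When $\G$ is a discrete group $G$, we have $Q=VN(G)$, and the functionals $\om_i\in A(G)$ can be taken to be the
indicator functions of the finite symmetric subsets of $G$. The slices $x_{\om_i}$ are then the symmetric partial
sums of the Fourier series of $x$. They need not converge to $x$ in the weak$^*$ topology, and
Lemma \ref{slices} does not ask them to.

Some use of the algebra structure cannot be avoided in Corollary \ref{fixed}: by \cite{CDK}, its analogue
holds for all dual operator spaces only when $\G$ has the approximation property. In our proof, it is the
bicommutant theorem that makes such a hypothesis unnecessary.

\end{document}
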